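\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Alternating tensor polynomial identities]{Alternating tensor polynomial identities\\ and coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber and Procesi decided when the alternation of a single tensor monomial is an identity of $d\times d$ matrices. We determine all multilinear alternating tensor identities, in every degree and any number of tensor factors, by explicit substitutions in a Clifford algebra over the coinvariant algebra of type $D_d$. It follows that the alternating tensor polynomial functions with symmetric values are counted by the $q,t$-Schr\"oder polynomials. We also show that the least degree of a tensor identity in at least two factors is $2d-1$, and for $d\ge3$ we find all multilinear identities of this degree.
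\end{abstract}

\maketitle

Our starting point is a cancellation. For all $3\times3$ matrices $x_1,\dots,x_6$,
\[
\sum_{\sigma\in S_6}\epsilon_\sigma\bigl(x_{\sigma(1)}\cdots x_{\sigma(4)}\ot x_{\sigma(5)}x_{\sigma(6)}
+x_{\sigma(1)}x_{\sigma(2)}\ot x_{\sigma(3)}\cdots x_{\sigma(6)}\bigr)=0,
\]
although neither half of the sum vanishes identically. In this paper we characterize all relations of this kind, for matrices of any size.

The first alternating identity of matrices is that of Amitsur and Levitzki \cite{AL}. Starting from an example of Huber \cite{Hub}, Huber and Procesi \cite{HP} characterized the tensor monomials whose alternation is an identity. They also expressed alternating tensor polynomials of degree $d^2$ through the Weingarten function, and noted a three-term relation for $d=2$. When traces and permutations are allowed, Procesi \cite{Pro20} showed that all relations follow from Cayley--Hamilton identities; see \cite{BPS} for alternating maps in one factor. That result leaves open which relations are free of traces and permutations.

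Theorem \ref{main} answers this question for all alternating tensor polynomials, and the main theorem of \cite{HP} is its special case for monomials. From \cite{HP} we take the reduction to degree $d^2$ and the use of traces in that degree. The new step is to convert the traces into algebra homomorphisms. This gives generators for the identities in two factors (Proposition \ref{two}) and an exact count in the symmetric case (Theorem \ref{schroeder}). Theorem \ref{least} is an Amitsur--Levitzki theorem for tensor polynomials that need not be alternating. We do not obtain generators or a dimension formula for arbitrary $n$; Remark \ref{open} explains the difficulty.

\smallskip
Throughout, $F$ is a field of characteristic $0$, $V=F^d$, $M_d=\End(V)$ has matrix units $e_{ij}$, and $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{tensor polynomial} in $n$ factors is an element of $F\langle x_1,x_2,\dots\rangle^{\ot n}$. It is a \emph{tensor polynomial identity} (TPI) of $M_d$ if its value in $M_d^{\ot n}$ is $0$ whenever the $x_i$ are evaluated in $M_d$. We call it \emph{alternating} if it is multilinear and antisymmetric in all its variables.
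\end{definition}

\section{Alternating tensor polynomials}

Let $a=(a_1,\dots,a_n)$ be a sequence of nonnegative integers with sum $k$. As in \cite{HP}, cut the word $x_{\sigma(1)}\cdots x_{\sigma(k)}$ into pieces $w_1^\sigma,\dots,w_n^\sigma$ of lengths $a_1,\dots,a_n$, and put
\[
ST(a)=\sum_{\sigma\in S_k}\epsilon_\sigma\, w_1^\sigma\ot\cdots\ot w_n^\sigma .
\]
These form a basis of the alternating tensor polynomials of degree $k$. For $n=1$ we get the standard polynomial $St_k$.

Following Rosset and Procesi \cite{Ros,Pro13}, we identify alternating maps from $M_d$ to $M_d^{\ot n}$ with elements of the algebra $\bigwedge M_d^*\ot M_d^{\ot n}$. Let $X=\sum e_{ij}^*\ot e_{ij}$ be the generic Grassmann matrix, and let $X_c$ be $X$ placed in the factor $c$. Then
\[
ST(a)=X_1^{a_1}\cdots X_n^{a_n},\qquad X_cX_{c'}=-X_{c'}X_c\quad(c\ne c').
\]
So the alternating tensor polynomials form the algebra
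\[
P_n=F\langle t_1,\dots,t_n\rangle/(t_ct_{c'}+t_{c'}t_c:\ c\neq c'),
\]
with $t^a=t_1^{a_1}\cdots t_n^{a_n}$ standing for $ST(a)$. The identities form the kernel $I_n$ of the homomorphism $f\mapsto f(X)$ given by $t_c\mapsto X_c$. We put $R_n=P_n/I_n$, and write $y_c=t_c^2$ for the squares, which are central. The group $S_n$ acts on $P_n$ and $R_n$ by permuting the $t_c$.

\section{Exterior invariants and coinvariant algebras}

Put $T_m=\tr(X^m)$. We recall from \cite{Kos58} (see also \cite{HP}) that $T_m=0$ if $m>0$ is even or $m\ge2d$, that the $T_m$ with $m$ odd anticommute, and that
\[
\mathcal T_d=T_1T_3\cdots T_{2d-1}\ne0 .
\]
Let $m=(m_1,\dots,m_d)$ have sum $d^2$. If $m$ is a rearrangement of $(1,3,\dots,2d-1)$, let $\sgn(m)$ be the sign of the rearrangement; otherwise put $\sgn(m)=0$. Then
\begin{equation}\label{T}
T_{m_1}\cdots T_{m_d}=\sgn(m)\,\mathcal T_d ,
\end{equation}
and a product of fewer than $d$ traces of total degree $d^2$ is zero.

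The same signs occur in a commutative algebra. Let $e_i$ be the elementary symmetric polynomials, put $z_i=\zeta_i^2$, and consider the coinvariant algebras of $S_d$ and of the Weyl group of type $D_d$:
\begin{align*}
H&=F[z_1,\dots,z_d]/(e_1(z),\dots,e_d(z)),\\
K&=F[\zeta_1,\dots,\zeta_d]/(e_1(z),\dots,e_{d-1}(z),\ \zeta_1\cdots\zeta_d).
\end{align*}
Both satisfy Poincar\'e duality: the top degree is one-dimensional, and multiplication into it is a perfect pairing. The top degree is $\binom d2$ in the $z_i$ for $H$, and $d(d-1)$ in the $\zeta_i$ for $K$. The group acts on it by the determinant \cite{Kane}.

\begin{lemma}\label{coinv}
A monomial is nonzero in $K$ if and only if its exponents are bounded by a rearrangement of $(0,2,\dots,2d-2)$. If all $m_i\ge1$ and $\sum m_i=d^2$, then
\begin{equation}\label{Z}
\zeta_1^{m_1-1}\cdots\zeta_d^{m_d-1}=\sgn(m)\,\zeta_2^2\zeta_3^4\cdots\zeta_d^{2d-2}.
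\end{equation}
The natural map $H\to K$ is injective.
\end{lemma}

\begin{proof}
Take a nonzero monomial of top degree. It is fixed by a change of two signs, so its exponents have the same parity. They are even because $\zeta_1\cdots\zeta_d=0$, and distinct because transpositions act by $-1$. Hence they are a rearrangement of $(0,2,\dots,2d-2)$. This gives \eqref{Z}, and shows that its last monomial is nonzero. By duality a monomial is nonzero exactly when it divides a nonzero monomial of top degree. Finally, $H\to K$ is nonzero in top degree, so it is injective by duality in $H$.
\end{proof}

The algebra $L=K\ot\bigwedge[\theta_1,\dots,\theta_d]$, with $\deg\zeta_i=\deg\theta_i=1$, also satisfies Poincar\'e duality. Its top degree is $d^2$, and is spanned by
\[
\Omega=\theta_1\cdots\theta_d\,\zeta_2^2\zeta_3^4\cdots\zeta_d^{2d-2}.
\]

\section{The classification of alternating identities}

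Adjoin to $L$ elements $\xi_1,\dots,\xi_n$ of degree $0$, with $\xi_c^2=1$, which commute with $K$ and anticommute with each other and with the $\theta_i$. The resulting algebra $B_n$ is a free $L$-module on the increasing products of distinct $\xi_c$.

For a map $\phi:[n]\to[d]$, the elements $\theta_{\phi(c)}+\zeta_{\phi(c)}\xi_c$ anticommute. We therefore have a graded homomorphism
\[
\rho_\phi:P_n\to B_n,\qquad \rho_\phi(t_c)=\theta_{\phi(c)}+\zeta_{\phi(c)}\xi_c ,
\]
which satisfies $\rho_\phi(y_c)=z_{\phi(c)}$. Our main result is the following.

\begin{theorem}\label{main}
An alternating tensor polynomial $f\in P_n$ is a TPI of $d\times d$ matrices if and only if $\rho_\phi(f)=0$ for every map $\phi:[n]\to[d]$.
\end{theorem}

By symmetry, the condition for $\phi$ depends only on the partition of $[n]$ into its fibres. The proof needs three lemmas. Write $J_n=\bigcap_\phi\ker\rho_\phi$, so that the claim is $I_n=J_n$. Both ideals are graded, and both contain every element of degree greater than $d^2$.

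\begin{lemma}\label{pad}
Let $f\in P_n$ be homogeneous of degree $d^2-r$, with $r\ge0$, and put $f^+=f\,t_{n+1}\cdots t_{n+r}$. Then $f\in I_n$ if and only if $f^+\in I_{n+r}$, and $f\in J_n$ if and only if $f^+\in J_{n+r}$.
\end{lemma}

\begin{proof}
The first statement is in \cite{HP}. The entries of $f^+(X)$ are the entries of $f(X)$ times all monomials of degree $r$ in $\bigwedge M_d^*$, so it follows from duality in the exterior algebra.

For the second, $f\in J_n$ clearly gives $f^+\in J_{n+r}$. Conversely let $f^+\in J_{n+r}$. For every $\phi:[n]\to[d]$ and all $i_1,\dots,i_r\in[d]$ we have
\[
\rho_\phi(f)\,(\theta_{i_1}+\zeta_{i_1}\xi_{n+1})\cdots(\theta_{i_r}+\zeta_{i_r}\xi_{n+r})=0 .
\]
Take the coefficients of the monomials in $\xi_{n+1},\dots,\xi_{n+r}$. They show that $\rho_\phi(f)$ is annihilated by every monomial of degree $r$ in $L$. By duality in $L$, $\rho_\phi(f)=0$.
\end{proof}

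\begin{lemma}\label{trace}
An element $f\in P_n$ of degree $d^2$ lies in $I_n$ if and only if $\tr(\sigma f(X))=0$ for every $\sigma\in S_n$ with exactly $d$ cycles.
\end{lemma}

\begin{proof}
We have $f(X)=\mathcal T_d\ot A$, where $A\in M_d^{\ot n}$ commutes with $GL(V)$. By Schur--Weyl duality $A$ lies in the algebra spanned by the permutations. This algebra is semisimple, so $A=0$ if and only if $\tr(\sigma A)=0$ for all $\sigma$.

Suppose that $\sigma$ has more than $d$ cycles, and choose $d+1$ points in different cycles. Summing over the permutations $\tau$ of these points, we have $\sum_\tau\epsilon_\tau\tau\sigma=0$ on $V^{\ot n}$. For $\tau\ne1$, $\tau\sigma$ has fewer cycles than $\sigma$. By induction it is enough to test permutations with at most $d$ cycles. If $\sigma$ has fewer than $d$ cycles, then $\tr(\sigma f(X))$ is a combination of products of fewer than $d$ traces $T_m$, so it vanishes.
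\end{proof}

The trace against a cycle depends on the order of its elements, and the next lemma removes this dependence. For $C\subset[n]$, let $\Gamma(C)$ be the span of the products of distinct $\xi_c$, $c\in C$. As a vector space we identify it with the exterior algebra on these symbols. Let $D_c$ be the odd derivation with $D_c\xi_{c'}=\delta_{cc'}$, and put $D=\sum_cD_c$. For a linear order $\omega$ on $C$, let $\varepsilon_\omega$ be the linear form equal to $1$ on every product of distinct $\xi_c$ written in the order $\omega$, including the empty product.

\begin{lemma}\label{orders}
Let $u\in\Gamma(C)$ be odd. Then $Du=0$ if and only if $\varepsilon_\omega(u)=0$ for all linear orders $\omega$ on $C$.
\end{lemma}

\begin{proof}
Applying $D$ to an ordered product of odd length gives an alternating sum of an odd number of ordered products. Hence $\varepsilon_\omega(Du)=\varepsilon_\omega(u)$, which proves one implication.

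For the other we use induction on $|C|$. Let $c\neq c'$, and let $\omega'$ be an order on $C\setminus\{c,c'\}$. Checking on monomials, we find
\[
\varepsilon_{(c,c',\omega')}(u)-\varepsilon_{(c',c,\omega')}(u)=2\,\varepsilon_{\omega'}(D_{c'}D_cu).
\]
If all $\varepsilon_\omega(u)$ vanish, induction gives $D\,D_{c'}D_cu=0$. Thus the even element $Du$ is killed by every $D_{c'}D_c$, and must be a scalar. This scalar is $\varepsilon_\omega(Du)=\varepsilon_\omega(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pad} we may assume that $f$ is homogeneous of degree $d^2$. Let $\phi$ have fibres $C_1,\dots,C_d$. The space $P_n$ is spanned by the products $M=M_1\cdots M_d$, where $M_i$ is a monomial of some degree $m_i$ in the $t_c$, $c\in C_i$. Let $\overline M_i\in\Gamma(C_i)$ be its image under $t_c\mapsto\xi_c$. Since $\theta_i^2=0$,
\begin{equation}\label{block}
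\rho_\phi(M_i)=\zeta_i^{m_i}\,\overline M_i+\zeta_i^{m_i-1}\theta_i\,D\overline M_i ,
\end{equation}
where the second term is $0$ if $m_i=0$.

In degree $d^2$, a term survives only if it contains every $\theta_i$. Hence $\rho_\phi(f)=0$ unless $\phi$ is onto. For $\phi$ onto, define a linear map $u_\phi$ on the degree $d^2$ part of $P_n$ by
\[
u_\phi(M)=\sgn(m)\,\overline M_1\ot\cdots\ot\overline M_d\ \in\ \Gamma(C_1)^{\rm odd}\ot\cdots\ot\Gamma(C_d)^{\rm odd}.
\]
When $\sgn(m)\ne0$, the elements $D\overline M_i$ are even and commute with the $\theta_j$. So \eqref{Z} and \eqref{block} give
\[
\rho_\phi(M)=\sgn(m)\,\Omega\,(D\overline M_1)\cdots(D\overline M_d).
\]
Multiplication identifies $\bigotimes_i\Gamma(C_i)$ with $\Gamma([n])$. Therefore
\begin{equation}\label{model}
\rho_\phi(f)=0\iff (D\ot\cdots\ot D)\,u_\phi(f)=0 .
\end{equation}

Now choose an order $\omega_i$ on each $C_i$. Let $\sigma$ be the permutation whose cycles run through the $C_i$ in the reverse orders. Every permutation with $d$ cycles arises in this way from some surjective $\phi$. If each $M_i$ is written in the order $\omega_i$, then
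\[
\tr(\sigma M(X))=T_{m_1}\cdots T_{m_d}\qquad\text{and}\qquad\varepsilon_{\omega_i}(\overline M_i)=1 .
\]
By \eqref{T} and linearity,
\begin{equation}\label{matrix}
\tr(\sigma f(X))=(\varepsilon_{\omega_1}\ot\cdots\ot\varepsilon_{\omega_d})\bigl(u_\phi(f)\bigr)\,\mathcal T_d .
\end{equation}

By Lemma \ref{orders}, the forms $\varepsilon_\omega$ on $\Gamma(C_i)^{\rm odd}$ span the same space as the coordinates of $D$. The same then holds for their tensor products. Comparing \eqref{model} with \eqref{matrix}, we see that $\rho_\phi(f)=0$ if and only if $\tr(\sigma f(X))=0$ for all $\sigma$ whose cycles are the fibres of $\phi$. Lemma \ref{trace} completes the proof.
\end{proof}

For a monomial we recover the theorem of Huber and Procesi.

\begin{corollary}[\cite{HP}]\label{mono}
$ST(a)$ is not a TPI of $M_d$ if and only if there is a map $\phi:[n]\to[d]$ with $\sum_{\phi(c)=i}a_c\le2i-1$ for all $i$.
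\end{corollary}

\begin{proof}
Expand the product of the expressions \eqref{block}. Different terms contain different sets of $\theta_i$, so they do not cancel. If some term is nonzero, Lemma \ref{coinv} gives $m_i-1\le2i-2$ after renumbering the fibres. Conversely, if $m_i\le2i-1$ for all $i$, the term containing exactly the $\theta_i$ with $m_i$ odd is nonzero.
\end{proof}

When all lengths are even, only the algebra $H\subset K$ is involved.

\begin{corollary}\label{even}
The tensor polynomial $\sum_a\gamma_a\,ST(2a_1,\dots,2a_n)$ is a TPI of $M_d$ if and only if
\[
\sum_a\gamma_a\,z_{\phi(1)}^{a_1}\cdots z_{\phi(n)}^{a_n}\in(e_1(z),\dots,e_d(z))\qquad\text{for all }\phi:[n]\to[d].
\]
\end{corollary}

\begin{example}
Let $d\ge3$ and $n=\binom d2-1$. Then
\[
ST(4,2,\dots,2)+ST(2,4,2,\dots,2)+\cdots+ST(2,\dots,2,4)
\]
is a TPI in $n$ factors, although by Corollary \ref{mono} no summand is one. Indeed, if the fibres of $\phi$ have sizes $n_i$, we must show that $\sum_in_iz_i\,z_1^{n_1}\cdots z_d^{n_d}=0$ in $H$. If the $i$th term is nonzero, its exponents are a rearrangement of $(0,\dots,d-1)$. Then $n_i=n_j$ for exactly one $j\ne i$. The $i$th and $j$th terms cancel, and the others are zero. The case $d=3$ is our opening identity.
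\end{example}

\begin{remark}
The hypothesis on the characteristic cannot be dropped. By the tables in \cite{HP}, all coefficients of the map $ST(5,3,1)$ on $M_3$ are divisible by $3$. So Corollary \ref{mono} already fails in characteristic $3$.
\end{remark}

\section{Minimal identities}

In this section $d\ge2$. For $c<c'$ put
\[
g_{cc'}=\sum_{a+b=2d-1}(-1)^b\,t_c^at_{c'}^b=(t_c-t_{c'})\sum_{a+b=d-1}y_c^ay_{c'}^b .
\]
This is the Amitsur--Levitzki polynomial $St_{2d}$ with its last variable replaced by a tensor sign.

\begin{proposition}\label{two}
The two-sided ideal $I_2$ is generated by $t_1^{2d}$ and $g_{12}$, and $\dim R_2=4d(d-1)+2$.
\end{proposition}

\begin{proof}
Write $f=f_0+t_1f_1+t_2f_2+t_1t_2f_3$ with $f_j\in F[y_1,y_2]$, and let $h=\sum_{a+b=d-1}y_1^ay_2^b$. For injective $\phi$, the coefficients of the monomials in the $\theta_i$ show that $\rho_\phi(f)=0$ if and only if every $f_j(z_1,z_2)$ is zero in $H$. As is well known, this means that $f_j$ lies in the ideal $\mathfrak a=(y_1^d,h)$, which has codimension $d(d-1)$.

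We have $\mathfrak a=Fh\oplus\mathfrak b$, where $\mathfrak b=(y_1^d,y_1h,y_2h)$. Now let $\phi$ be constant, equal to $1$. By Lemma \ref{coinv}, $\zeta_1^{2d-2}\ne0$ and $\zeta_1^{2d-1}=0$. So $\rho_\phi$ kills $\mathfrak b$ and $t_1t_2h$. It sends $h$ to $d\,\zeta_1^{2d-2}$, and both $t_1h$ and $t_2h$ to $d\,\theta_1\zeta_1^{2d-2}$. Hence
\[
I_2=P_2\mathfrak b\oplus Fg_{12}\oplus Ft_1t_2h ,
\]
which gives the dimension. The statement on generators follows from
\[
t_1g_{12}+g_{12}t_1=2y_1h,\quad t_2g_{12}+g_{12}t_2=-2y_2h,\quad g_{12}t_1-t_1g_{12}=2t_1t_2h .\qedhere
\]
\end{proof}

The next theorem concerns all tensor polynomials. Its proof uses the staircase substitutions of \cite{AL}.

\begin{theorem}\label{least}
Let $n\ge2$. The least degree of a nonzero TPI of $M_d$ in $n$ factors is $2d-1$. If $d\ge3$, the $\binom n2$ polynomials $g_{cc'}$ are a basis of the multilinear TPIs of this degree.
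\end{theorem}

\begin{proof}
The $g_{cc'}$ are identities by Proposition \ref{two}, and they are linearly independent. By polarization it suffices to consider a multilinear TPI $f$ of degree $k\le2d-1$. Let $[w_1|w_2|\cdots]$ denote the coefficient of $w_1\ot w_2\ot\cdots$ in $f$. We display only the factors under discussion.

\emph{Deleting letters.} Fix a factor and two variables $x,y$. Keep the monomials in which the word in this factor begins with $xy$, and delete this prefix. The result is a TPI of $M_{d-1}$. To see this, put $x=e_{dd}$ and $y=e_{di}$ with $i<d$, and evaluate the other variables in $M_{d-1}$. Then take the entries with row index $d$ in the chosen factor and all other indices less than $d$. By transposition the same holds for suffixes. Putting $x=x'=e_{dd}$ shows that we also get a TPI of $M_{d-1}$ by deleting the prefixes $xx'y$ and $x'xy$ and adding the two results.

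\emph{The lower bound.} Consider a monomial with $j$ words of odd length. After deleting $(k-j)/2$ pairs of letters we have a TPI of $M_e$, where $e=d-(k-j)/2\ge1$. Our monomial now consists of $j$ single letters in different factors. If $j\le e(e-1)$, evaluate these letters in distinct off-diagonal matrix units. Take the corresponding entry in each of their factors, and a diagonal entry in the other factors. No other monomial contributes, so the coefficient is $0$.

If $k\le2d-2$, then $j\le2e-2\le e(e-1)$, and so $f=0$. From now on $k=2d-1$ and $d\geq3$. Then $j=2e-1$, and the argument excludes $j\ge5$.

\emph{Moving a letter.} In a TPI of $M_2$ of degree $3$, put $x=e_{21}$, $y=e_{12}$, $z=e_{11}$. Take the entry $(2,1)$ in one factor, $(1,2)$ in a second, and $(2,2)$ in the rest. This gives
\begin{equation}\label{move}
[xz|y]=-[x|zy].
\end{equation}
Taking instead the entry $(1,1)$ in a third factor adds the term $[x|y|z]$, which is therefore $0$. This excludes $j=3$.

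By deletion, \eqref{move} holds for $f$ with words of even length attached at either end of any factor, and for any ordered pair of factors. Three applications give
\[
[x_1x_2|x_3x_4|x_5]=-[x_2|x_3x_4|x_5x_1]=[x_2x_3|x_4|x_5x_1]=-[x_2x_3|x_4x_5|x_1].
\]
After five rounds this coefficient equals its own negative. Since $j=1$, it follows that every monomial of $f$ has at most two nonempty words.

\emph{Two words.} Fix two factors, in either order. We claim that $[uz|v]=-[u|zv]$ for every letter $z$ and all nonempty words $u,v$. If their lengths are odd, this is \eqref{move}. If they are even, evaluate the letters of $uzv$ in the staircase $e_{11},e_{12},e_{22},\dots,e_{dd}$, so that $z=e_{ii}$ with $1<i<d$. The entries $(1,i)$ and $(i,d)$ in the two factors then give the claim.

Thus, for nonempty $u$ and $v$, the number $r(uv)=(-1)^{|v|}[u|v]$ depends only on the word $uv$. The claim with the two factors exchanged shows that $r$ is invariant under rotation of the word. Deleting $xx'y$ and $x'xy$ gives a TPI of $M_{d-1}$ of degree $2d-4$, which is zero by the lower bound. So $r$ changes sign when the first two letters are exchanged. This transposition and the rotation, which is even, generate $S_{2d-1}$. Hence $r$ is a multiple of the sign.

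After subtracting a combination of the $g_{cc'}$, only monomials with one nonempty word remain. The staircase, with the entry $(1,d)$ in that factor, shows that their coefficients vanish.
\end{proof}

The second statement fails for $d=2$. If $x^{(c)}$ denotes $x$ in the factor $c$, then $\prod_{c<c'\le3}(x^{(c)}-x^{(c')})$ is a TPI of $M_2$, and its linearization is not alternating.

Theorem \ref{main} also gives the exact degree of the standard identity in tensor representations. For $\mu\in\mathbb Z^d$, let $\ell(\mu)$ be the number of pairs $i<j$ with $\mu_i\ne\mu_j$.

\begin{corollary}
Let $U=V^{\ot p}\ot(V^*)^{\ot q}$ with $p+q\ge1$, and let $\ell$ be the maximum of $\ell(\mu)$ over the weights of $U$. Then $St_k$ vanishes on the image of $\mathfrak{gl}_d$ in $\End(U)$ if and only if $k\ge2\ell+2$.
\end{corollary}

\begin{proof}
The function $St_k$ is the $k$th power of $\sum_{c\le p}X_c-\sum_{c>p}X_c^T$. Put $\eta_c=1$ for $c\le p$ and $\eta_c=-1$ for $c>p$. We have $(-X^T)^a=(-1)^{\lceil a/2\rceil}(X^a)^T$. So transposing the last $q$ factors turns $St_{2m}$ into $(\sum\eta_cy_c)^m$, and $St_{2m+1}$ into $(\sum\eta_ct_c)(\sum\eta_cy_c)^m$.

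The map $\rho_\phi$ sends $\sum\eta_cy_c$ to $\sum\mu_iz_i$, and $\sum\eta_ct_c$ to $\sum\mu_i\theta_i$ plus terms containing some $\xi_c$. As $\phi$ varies, $\mu$ runs over the weights of $U$. Finally, $(\sum\mu_iz_i)^m\ne0$ in $H$ if and only if $m\le\ell(\mu)$. Indeed $H$ is the cohomology of the flag variety, and after reordering $\sum\mu_iz_i$ is the pullback of an ample class on a partial flag variety of dimension $\ell(\mu)$; the pullback map is injective. As $\ell\geq1$, the maximum is attained at a nonzero weight, and the result follows.
\end{proof}

For the adjoint representation the least degree is therefore $4d-4$, whereas Kostant's general theorem \cite{Kos81} gives the bound $4d-2$.

\section{Tensor polynomials and diagonal harmonics}

Let $\Delta=\prod_{i<j}(z_i-z_j)$. Its annihilator in $F[\partial_{z_1},\dots,\partial_{z_d}]$ is the ideal generated by the symmetric polynomials without constant term. So $H$ acts faithfully on $\Delta$, with $z_i$ acting as $\partial_{z_i}$. With new commuting variables $b_{w,i}$, consider the polarization operators $E_{w,a}=\sum_ib_{w,i}\,\partial_{z_i}^a$.

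\begin{proposition}\label{polar}
The polynomial $f=\sum\gamma_ay^a$ is a TPI of $M_d$ if and only if $\sum\gamma_aE_{1,a_1}\cdots E_{n,a_n}\Delta=0$.
\end{proposition}

\begin{proof}
The operator equals $\sum_\phi b_{1,\phi(1)}\cdots b_{n,\phi(n)}\,f(\partial_{z_{\phi(1)}},\dots,\partial_{z_{\phi(n)}})$. Now apply Corollary \ref{even}.
\end{proof}

With a single set $b_1,\dots,b_d$ of new variables, write $E_a=\sum_ib_i\partial_{z_i}^a$. The \emph{diagonal harmonics} $DH_d\subset F[z,b]$ are the polynomials killed by all $S_d$-invariant differential operators with constant coefficients and no constant term. We use the following results.
\begin{enumerate}
\item $DH_d$ is generated from $\Delta$ by the $\partial_{z_i}$ and the $E_a$, $a\ge1$ \cite[Theorem 4.2]{Hai}.
\item Let $S_{d,j}(q,t)$ be the Hilbert series, by degree in $z$ and in $b$, of the sign component of $DH_d\ot\bigwedge^j[\theta_1,\dots,\theta_d]$. By \cite{Hai,Hag} it is the $q,t$-Schr\"oder polynomial. In particular $S_{d,j}(1,1)$ counts the Schr\"oder paths of size $d$ with $j$ diagonal steps.
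\item The algebra $(F[z]\ot\bigwedge[\theta])^{S_d}$ is generated by the symmetric polynomials in $z$ and the elements $\sum_i\theta_iz_i^a$, $a\ge0$ \cite{Sol}.
\end{enumerate}

Let $R_{n,k}$ be the degree $k$ part of $R_n$. Then $R_{n,k}^{S_n}$ is the space of alternating tensor polynomial functions of $k$ matrices whose values are symmetric tensors in $M_d^{\ot n}$.

\begin{theorem}\label{schroeder}
For $d\times d$ matrices,
\[
\sum_{n,k\ge0}\dim\bigl(R_{n,k}^{S_n}\bigr)\,s^nq^k=\frac{q^{d(d-1)}}{1-s}\sum_{j=0}^d(sq)^j\,S_{d,j}(q^{-2},s).
\]
For $n>\binom d2$, the dimension of $R_n^{S_n}$ is the $d$th large Schr\"oder number $2,6,22,90,\dots$.
\end{theorem}

\begin{proof}
In $F[b]\ot H\ot\bigwedge[\theta]$ put
\[
U_{2a}=\sum_ib_iz_i^a,\qquad U_{2a+1}=\sum_i\theta_iz_i^a,
\]
and let $\mathcal U$ be the algebra that they generate. The linear map $\Psi(t^a)=U_{a_1}\cdots U_{a_n}$ is $S_n$-invariant. So it maps $P_n^{S_n}$ onto the part of $\mathcal U$ of total degree $n$ in $b,\theta$. We first show that a symmetric $f$ is a TPI exactly when $\Psi(f)=0$.

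Take further Grassmann variables $\beta_1,\dots,\beta_d$. The substitution $\iota$ given by $z_i\mapsto\zeta_i^2$ and $\theta_i\mapsto b_i\theta_i+\zeta_i\beta_i$ is injective, as one sees by putting $\beta=0$. Define a map $\kappa_\phi$ on $B_n$, linear over $L$ on the left, as follows. It sends a product of distinct $\xi_c$, $c\in S$, to the corresponding product of the $\beta_{\phi(c)}$, multiplied by $\prod_{c\notin S}b_{\phi(c)}$. Checking on monomials, we find
\[
\iota\Psi(f)=\sum_\phi\kappa_\phi\rho_\phi(f).
\]
If $f$ is symmetric, the summand depends only on the sizes of the fibres $C_i$ of $\phi$. These sizes are its degrees in the pairs $(b_i,\beta_i)$. Hence the sum vanishes only if every summand does.

Moreover, $\rho_\phi(f)$ is invariant under the permutations of the $\xi_c$ that preserve the fibres. Such invariants have an $L$-basis consisting of the products of distinct nonzero sums $\sum_{c\in C_i}\xi_c$. The map $\kappa_\phi$ sends these products to nonzero multiples of distinct monomials in $b,\beta$, so it is injective on the invariants. By Theorem \ref{main}, we conclude that $\bigoplus_nR_n^{S_n}\cong\mathcal U$.

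Let $\mathcal V$ be the algebra generated by the $U_a$ with $a\ge1$. Since $\sum_iz_i^a=0$ in $H$ for $a\geq1$, these elements involve only differences of the $b_i$. Hence $\mathcal U=F[U_0]\ot\mathcal V$, which accounts for the factor $1/(1-s)$.

The last step is the description of the hook components of $DH_d$ found in \cite{GM}. By (1),
\[
DH_d\ot\textstyle\bigwedge[\theta]=F[E_1,E_2,\dots]\cdot\bigl(F[\partial_z]\ot\bigwedge[\theta]\bigr)\Delta .
\]
Projecting on the sign component replaces the algebra in parentheses by its invariants. By (3), the sign component is therefore $\mathcal V\Delta\cong\mathcal V$. An element of $\mathcal V$ of degrees $e,r,j$ in $z,b,\theta$ corresponds to $n=r+j$ and $k=2e+j$. Its image in $\mathcal V\Delta$ has degree $\binom d2-e$ in $z$. Together with (2), this gives the formula.

Finally, a nonzero monomial in the generators of $\mathcal V$ satisfies $r+\binom j2\le e\le\binom d2$. So $r+j\le\binom d2+1$, which proves the last statement.
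\end{proof}

\begin{remark}\label{open}
One would like to have a basis and the character of all of $R_n$, and we have not obtained them. Consider the space generated from $\Delta$ by the $E_{w,a}$ with $w\le m$ and $a\ge1$. It is the alternating part of Bergeron's polarization module in $m+1$ sets of variables. By Proposition \ref{polar} and Schur--Weyl duality, knowing the graded $S_n$-characters of the images of $F[y_1,\dots,y_n]$ in $R_n$, for all $n$, is equivalent to knowing the graded $GL_m$-characters of these spaces, for all $m$. We know of no proven formula for their dimension when $m\ge2$. See \cite{BP} for the conjectured relation to Tamari intervals when $m=2$, and \cite{Erc} for recent progress.
\end{remark}

\end{document}
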